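\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\GI}{\mathcal{GI}}
\newcommand{\Prj}{\mathcal P_0}
\newcommand{\Inj}{\mathcal I_0}
\newcommand{\lp}[1]{{}^{\perp_1}#1}
\newcommand{\rp}[1]{#1^{\perp_1}}

\begin{document}

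\title[Balance over virtually Gorenstein rings]{An elementary proof of the balance theorem for virtually Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Estrada, Hu and Trlifaj proved that a ring is right virtually Gorenstein exactly when its Gorenstein projective and Gorenstein injective right modules form a balanced pair, and that the pair then comes from a complete hereditary cotorsion triple. We give an elementary proof, valid for all rings. The Countable Telescope Conjecture and the completeness theorem for the Gorenstein injective cotorsion pair are replaced by one short lemma on free modules with a square-zero endomorphism. From approximation theory, the proof uses only the Eklof Lemma and the Eklof--Trlifaj Theorem. The method also recovers the characterization of the balanced pairs that fit into complete hereditary cotorsion triples.
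\end{abstract}


\maketitle

\section{Introduction}

This paper concerns balance in Gorenstein homological algebra, that is, the possibility of deriving $\Hom_R(-,-)$ either by Gorenstein projective resolutions or by Gorenstein injective coresolutions. Write $\GP$ and $\GI$ for the two classes of modules involved. A ring $R$ is \emph{right virtually Gorenstein} if $\rp\GP=\lp\GI$, a condition that originates in the work of Beligiannis and Reiten on artin algebras \cite{BR}.

Estrada, Hu and Trlifaj \cite[Corollary 3.11]{EHT} proved that, for any ring, this condition is equivalent to each of the following: $\GP\times\GI$ is balanced; $\GP\times\GI$ is special balanced; $(\GP,\rp\GP,\GI)$ is a complete hereditary cotorsion triple. The equivalence with balance had been known for commutative noetherian rings of finite Krull dimension \cite{ZAD}; see also \cite{EPZ}. Our aim is a simpler proof of the full result (Theorem~\ref{main}).

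The difficulty is to produce approximations from the bare equality $\rp\GP=\lp\GI$. In \cite{EHT}, this is done by combining three results. The first is the theorem of Cort\'es-Izurdiaga and \v Saroch that $(\GP,\rp\GP)$ is a cotorsion pair \cite[Corollary 3.4]{CS}. The other two are due to \v Saroch and \v S\v tov\'\i\v cek: the completeness of $(\lp\GI,\GI)$ \cite[Theorem 5.6]{SaS}, and the Countable Telescope Conjecture \cite[Theorem 3.5]{SaSt}, whose proof involves Mittag-Leffler conditions and singular compactness. Another route, taken in \cite[\S3]{EIW}, identifies $\GP$ with the class of projectively coresolved Gorenstein flat modules and then applies \cite[Theorems 4.9 and 5.6]{SaS}. For an approach to the Gorenstein injective half through accessibility, see \cite{EG}.

We use none of these results. Let $\W$ be the common orthogonal class, and fold a complete projective resolution into a single free module $P$ with a square-zero endomorphism. Our key step, Lemma~\ref{key}, says that if $\Hom_R(P,W)$ is exact for all $W\in\W$, then the same holds for some non-zero part of $P$ of countable rank. Otherwise, the counterexamples would assemble into a cocycle with values in a reduced product of modules from $\W$, and a primitive of that cocycle would be a primitive of one of the counterexamples. Exactness passes to the quotient, so the step can simply be repeated, and no distinction between regular and singular cardinals arises. Thus membership in $\W$ is tested by a set of countable systems of linear equations. It follows quickly that \emph{both} cotorsion pairs are generated by sets (Proposition~\ref{complete}).

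Several ideas are borrowed. The use of a reduced product of counterexamples comes from \cite[Lemma 2.3]{SaSt}, where it serves to extend homomorphisms from small modules. The folding is due to Bennis and Mahdou \cite{BM}. Filtrations of totally acyclic complexes, or of their folded versions, by small pieces appear in \cite[\S5]{CS} and \cite{Cox}, where the pieces are supplied by $\lambda$-pure-injectivity or by large cardinals. What we add is that the reduced product argument, applied to cocycles, supplies the pieces directly, and that they also settle the injective half. The formal arguments on balance are known ones or small variations of them; they are proved here and credited where they occur.

Section~\ref{prelim} fixes the terminology and states the textbook facts that we use. Section~\ref{gorenstein} contains the whole proof of the main theorem. Section~\ref{triples}, which is not needed for it, extends the method to the general characterization \cite[Theorem 3.10]{EHT}. The second part of \cite{EHT}, on cotorsion torsion triples, is a separate topic and is not considered here.

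\section{Preliminaries}\label{prelim}

Throughout, $R$ is an associative unital ring, modules are right $R$-modules, and classes of modules are closed under isomorphisms. Countable sets may be finite. We write $\Prj$ and $\Inj$ for the classes of projective and of injective modules. For a class $\C$, we put
\[
\rp\C=\{M\mid \Ext^1_R(\C,M)=0\},\qquad \lp\C=\{M\mid \Ext^1_R(M,\C)=0\}.
\]
Both classes are closed under extensions and direct summands. The first contains $\Inj$ and is closed under products; the second contains $\Prj$ and is closed under direct sums. A class is \emph{thick} if it is closed under direct summands and contains all terms of a short exact sequence as soon as it contains two of them.

\subsection{Approximations and cotorsion triples}

A map $C\to M$ with $C\in\C$ is a \emph{$\C$-precover} if all maps from modules in $\C$ to $M$ factor through it. An epimorphism $C\to M$ with $C\in\C$ and kernel in $\rp\C$ is such a precover, and is called \emph{special}. The class $\C$ is \emph{(special) precovering} if every module has a (special) $\C$-precover. \emph{(Special) preenvelopes} and \emph{(special) preenveloping} classes are defined dually.

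A \emph{cotorsion pair} is a pair $(\A,\B)$ with $\A=\lp\B$ and $\B=\rp\A$. It is \emph{generated} by $\mathcal S$ if $\B=\rp{\mathcal S}$, and \emph{complete} if $\A$ is special precovering and $\B$ is special preenveloping. It is \emph{hereditary} if $\A$ is closed under kernels of epimorphisms or, equivalently, $\B$ is closed under cokernels of monomorphisms \cite[Lemma 5.24]{GT}. We call $(\A,\W,\B)$ a (complete, hereditary) \emph{cotorsion triple} if $(\A,\W)$ and $(\W,\B)$ are (complete, hereditary) cotorsion pairs. So a cotorsion triple is hereditary exactly when $\W$ is thick.

A module is \emph{$\mathcal S$-filtered} if it is the union of a continuous well-ordered chain of submodules that starts with $0$ and has consecutive factors in $\mathcal S$. The following three standard facts are all that we quote in Section~\ref{gorenstein}.

\begin{lemma}\label{tools}\leavevmode
\begin{enumerate}
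\item[(1)] \textup{(Eklof \cite[Lemma 6.2]{GT})} Every $\lp\C$-filtered module belongs to $\lp\C$.
\item[(2)] \textup{(Eklof--Trlifaj \cite[Theorem 6.11]{GT})} A cotorsion pair generated by a set is complete.
\item[(3)] \textup{(Iwamura \cite[Lemma 1.6]{AR})} An infinite directed set is the union of a continuous well-ordered chain of directed subsets of smaller cardinality.
\end{enumerate}
\end{lemma}

\subsection{Balanced pairs}

Following \cite{Chen}, a pair of classes $\F\times\G$ is \emph{balanced} if $\F$ is precovering, $\G$ is preenveloping, and each module $M$ admits complexes
\[
\cdots\to F_1\to F_0\to M\to0\qquad\text{and}\qquad 0\to M\to G^0\to G^1\to\cdots
\]
with $F_i\in\F$ and $G^i\in\G$, each of which is both $\Hom_R(\F,-)$-exact and $\Hom_R(-,\G)$-exact. We call them a \emph{balanced resolution} and a \emph{balanced coresolution} of $M$. They are exact if $\Prj\subseteq\F$ or $\Inj\subseteq\G$. A balanced pair is \emph{special} if $\F$ is special precovering and $\G$ is special preenveloping.

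\subsection{Gorenstein modules}\label{gormod}

The class $\GP$ consists of the cycles of the exact, $\Hom_R(-,\Prj)$-exact complexes of projective modules. Equivalently, these are the exact complexes of projectives with all cycles in $\lp\Prj$. The class $\GI$ is defined dually. We will use the following properties of $\F=\GP$ and $\G=\GI$:
\begin{enumerate}
\item[(Z)] Each module in $\F$ is a cycle of an exact complex of projective modules with all cycles in $\F$.
\item[(P)] $\Prj\subseteq\F\cap\rp\F$, and $\rp\F$ is closed under cokernels of monomorphisms.
\item[(I)] $\Inj\subseteq\G\cap\lp\G$, and $\lp\G$ is closed under kernels of epimorphisms.
\end{enumerate}
Property (Z) and the inclusions are immediate from the definitions. The closure properties follow by dimension shifting, because each module in $\GP$ has a syzygy in $\GP$, and each module in $\GI$ has a cosyzygy in $\GI$.

\section{Differential modules and virtually Gorenstein rings}\label{gorenstein}

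We begin with the ungraded version of a complex of free modules.

\begin{definition}
A \emph{differential module} is a free module $P$ with a fixed basis $X$ and an endomorphism $d$ such that $d^2=0$. A homomorphism $f:P\to N$ is a \emph{cocycle} if $fd=0$, and a \emph{coboundary} if $f=gd$ for some $g:P\to N$. We say that $P$ is \emph{$N$-acyclic} if all cocycles $P\to N$ are coboundaries, and \emph{$\C$-acyclic} if this holds for all $N\in\C$.

For $Y\subseteq X$, let $P_Y$ be the submodule spanned by $Y$. The set $Y$ is \emph{stable} if $dP_Y\subseteq P_Y$. In that case, $P_Y$ and $P/P_Y$ are differential modules with bases $Y$ and $X\setminus Y$.
\end{definition}

\begin{lemma}\label{basic}
Let $P$ be a differential module with basis $X$, and let $N$ be a module.
\begin{enumerate}
\item[(1)] If $P$ is $\Inj$-acyclic, then $\Ker d=dP$. If $\Ker d=dP$, then $P$ is $N$-acyclic if and only if $\Ext^1_R(dP,N)=0$.
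\item[(2)] If $Y$ is stable and both $P$ and $P_Y$ are $N$-acyclic, then so is $P/P_Y$.
\item[(3)] Let $(X_\alpha\mid\alpha\le\sigma)$ be a continuous chain of stable sets from $\emptyset$ to $X$. If all $P_{X_{\alpha+1}}/P_{X_\alpha}$ are $N$-acyclic, then so is $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an injective cogenerator $E$, the homology of $\Hom_R(P,E)$ is $\Hom_R(\Ker d/dP,E)$. This gives the first claim. For the second, apply $\Hom_R(-,N)$ to $0\to dP\to P\to dP\to0$.

(2) Use the homology sequence of the exact sequence
\[
0\to\Hom_R(P/P_Y,N)\to\Hom_R(P,N)\to\Hom_R(P_Y,N)\to0.
\]

(3) Given a cocycle $f$, we construct compatible maps $g_\alpha:P_{X_\alpha}\to N$ with $f=g_\alpha d$ on $P_{X_\alpha}$, taking unions at limit ordinals. Extend $g_\alpha$ to any $g:P_{X_{\alpha+1}}\to N$. The cocycle $f-gd$ on $P_{X_{\alpha+1}}$ vanishes on $P_{X_\alpha}$, so it equals $hd$ for some $h$ vanishing on $P_{X_\alpha}$. Put $g_{\alpha+1}=g+h$.
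\end{proof}

The next lemma is an easy case of \cite[Proposition 3.1]{Gil} and \cite[Lemma 5.1]{SaS}.

\begin{lemma}\label{unions}
Let $\W=\lp\G$ be a thick class. If $M$ is the union of a directed family $(M_i\mid i\in I)$ of submodules from $\W$, then $M\in\W$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, the finite case being trivial. By Lemma~\ref{tools}(3) and the inductive hypothesis, $M$ is the union of a continuous chain of submodules from $\W$. Its factors lie in $\W$ by thickness, so Lemma~\ref{tools}(1) applies.
\end{proof}

We come to the key step. Its proof is modelled on that of \cite[Lemma 2.3]{SaSt}.

\begin{lemma}\label{key}
Let $\W$ be a thick class closed under products and directed unions. Let $P$ be a $\W$-acyclic differential module with basis $X\neq\emptyset$. Then $P_Y$ is $\W$-acyclic for some non-empty countable stable set $Y\subseteq X$.
\end{lemma}

\begin{proof}
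Let $J$ be the set of all non-empty countable stable subsets of $X$. It is closed under non-empty countable unions. Each $x\in X$ lies in a member of $J$, obtained from $\{x\}$ by repeatedly adjoining the finite supports of the images under $d$.

Suppose that for each $Y\in J$ there are $W_Y\in\W$ and a cocycle $f_Y:P_Y\to W_Y$ which is not a coboundary. Extend $f_Y$ to $P$ by zero on $X\setminus Y$, and consider
\[
f=(f_Y):P\longrightarrow\Pi=\prod_{Y\in J}W_Y .
\]
For $Z\in J$, let
\[
\Sigma_Z=\{w\in\Pi\mid w_Y=0\text{ for all }Y\supseteq Z\}\cong\prod_{Y\not\supseteq Z}W_Y .
\]
These submodules belong to $\W$ and increase with $Z$. So their union $\Sigma$ belongs to $\W$, and hence $\Pi/\Sigma\in\W$.

If $x\in Z\in J$, then $fd(x)\in\Sigma_Z$. Therefore $f$ induces a cocycle $P\to\Pi/\Sigma$, which must be a coboundary. As $P$ is free, there is a map $g=(g_Y):P\to\Pi$ such that $f-gd$ takes values in $\Sigma$. Thus for each $x\in X$ we can choose $Z_x\in J$ with
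\[
f_Y(x)=g_Yd(x)\qquad\text{whenever } Z_x\subseteq Y\in J.
\]
Take any $Y_0\in J$, and put $Y_{n+1}=Y_n\cup\bigcup_{x\in Y_n}Z_x$ and $Y=\bigcup_{n<\omega}Y_n$. Then $Y\in J$, and $Z_x\subseteq Y$ for all $x\in Y$. So $f_Y=g_Yd$ on $P_Y$, contrary to the choice of $f_Y$.
\end{proof}

Both kinds of approximations now follow.

\begin{proposition}\label{complete}
Let $\W=\rp\F=\lp\G$ be a thick class, where $\F$ satisfies \textup{(Z)}. Let $\T$ be a representative set of the $\W$-acyclic differential modules with countable bases.
\begin{enumerate}
\item[(1)] A module $N$ belongs to $\W$ if and only if each $T\in\T$ is $N$-acyclic. That is, $\W=\rp{\{dT\mid T\in\T\}}$.
\item[(2)] There is a set $\mathcal S\subseteq\W$ such that all modules in $\W$ are $\mathcal S$-filtered.
\end{enumerate}
Consequently, $(\lp\W,\W,\rp\W)$ is a complete hereditary cotorsion triple.
\end{proposition}

\begin{proof}
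(1) Let $\W'\supseteq\W$ be the class of all $N$ such that each $T\in\T$ is $N$-acyclic. Since $\Inj\subseteq\W$, Lemma~\ref{basic}(1) gives $\W'=\rp{\{dT\mid T\in\T\}}$.

We claim that every $\W$-acyclic differential module $P$ is $\W'$-acyclic. Starting from $X_0=\emptyset$, we build a strictly increasing continuous chain of stable subsets of its basis $X$, with each $P_{X_{\alpha+1}}/P_{X_\alpha}$ isomorphic to a member of $\T$. Suppose the chain is built up to $X_\alpha$. Then $P_{X_\alpha}$ is $\W'$-acyclic by Lemma~\ref{basic}(3), so $P/P_{X_\alpha}$ is $\W$-acyclic by Lemma~\ref{basic}(2). If $X_\alpha\ne X$, then Lemma~\ref{key}, which applies by Lemma~\ref{unions}, gives a set $Y\subseteq X\setminus X_\alpha$ for this quotient, and we put $X_{\alpha+1}=X_\alpha\cup Y$. The chain eventually reaches $X$, which proves the claim.

Now let $F\in\F$, and let $(Q_n\mid n\in\mathbb Z)$ be a complex provided for $F$ by (Z). Its differentials give an endomorphism $\partial$ of $Q=\bigoplus_nQ_n$. Choose a free module $L$ such that $Q\oplus L$ is free (Eilenberg's trick), and put
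\[
P=Q\oplus L\oplus L,\qquad d(q,a,b)=(\partial q,0,a).
\]
Then $\Ker d=dP$ is the direct sum of $L$ and the cycles of the complex. So $dP\in\lp\W$, and $F$ is a direct summand of $dP$. By Lemma~\ref{basic}(1) and the claim, $dP\in\lp{\W'}$, whence $F\in\lp{\W'}$. This shows that $\W'\subseteq\rp\F=\W$.

(2) Fix an infinite cardinal $\lambda\ge|R|+|\T|$ with $\lambda^{\aleph_0}=\lambda$. Let $\mathcal S$ be a representative set of the modules in $\W$ of cardinality $\le\lambda$.

First we show that each non-zero $W\in\W$ has a non-zero submodule $N\in\W$ with $|N|\le\lambda$. We build a continuous chain $(N_\alpha\mid\alpha<\omega_1)$ of submodules of $W$ of cardinality $\le\lambda$, with $N_0\neq0$ cyclic. There are at most $\lambda$ cocycles $f:T\to N_\alpha$ with $T\in\T$. For each of them choose $g:T\to W$ with $f=gd$, and let $N_{\alpha+1}$ be generated by $N_\alpha$ and the images of the chosen maps. Put $N=\bigcup_{\alpha<\omega_1}N_\alpha$. Each $T\in\T$ is countably generated, so any cocycle $T\to N$ takes values in some $N_\alpha$ and is therefore a coboundary. By (1), $N\in\W$.

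Now let $W\in\W$ be arbitrary, and suppose that a proper submodule $W_\alpha$ has been $\mathcal S$-filtered. Then $W_\alpha\in\W$ by Lemma~\ref{tools}(1), so $W/W_\alpha\in\W$. The previous paragraph, applied to $W/W_\alpha$, extends the filtration by one step. Taking unions at limit ordinals, we exhaust $W$.

Finally, $\W$ is thick and is both a right and a left orthogonal class, so $(\lp\W,\W,\rp\W)$ is a hereditary cotorsion triple. Its first pair is generated by a set by (1). Its second pair is generated by $\mathcal S$, by (2) and Lemma~\ref{tools}(1). Both are complete by Lemma~\ref{tools}(2).
\end{proof}

It remains to relate cotorsion triples to balance. The first of the two lemmas needed is due to Enochs, Jenda, Torrecillas and Xu; see \cite[Proposition 2.6]{Chen}.

\begin{lemma}\label{triple-balanced}
Let $(\A,\W,\B)$ be a complete hereditary cotorsion triple. Then each short exact sequence whose first or last term lies in $\W$ is $\Hom_R(\A,-)$-exact and $\Hom_R(-,\B)$-exact. Moreover, $\A\times\B$ is a special balanced pair.
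\end{lemma}

\begin{proof}
An exact sequence $0\to W\to M\to N\to0$ with $W\in\W$ is $\Hom_R(\A,-)$-exact because $\W=\rp\A$. Embed $W$ in an injective module $I$. As $I/W\in\W$, each map from $W$ to a module in $\B$ extends to $I$. The embedding $W\to I$ in turn extends to $M$, so the sequence is $\Hom_R(-,\B)$-exact. The case of the last term is dual. Splicing special $\A$-precovers now gives balanced resolutions, and splicing special $\B$-preenvelopes gives balanced coresolutions.
\end{proof}

The second is a variant of \cite[Proposition 3.5]{EHT}.

\begin{lemma}\label{balanced-equal}
If a balanced pair $\F\times\G$ satisfies \textup{(P)} and \textup{(I)}, then $\rp\F=\lp\G$.
\end{lemma}

\begin{proof}
Let $M\in\rp\F$, and take an exact sequence $0\to M\to I\to L\to0$ with $I$ injective. Let $\pi:F_0\to L$ be the last map of a balanced resolution of $L$, and let $G\in\G$. The resolution is exact and $\Hom_R(-,G)$-exact, so every map $\Ker\pi\to G$ extends to $F_0$. Hence $\Ext^1_R(\pi,G)$ is injective. It is also zero: $\pi$ factors through $I$ because $\Ext^1_R(F_0,M)=0$, and $\Ext^1_R(I,G)=0$ by (I). Thus $L\in\lp\G$, and (I) gives $M\in\lp\G$. The opposite inclusion is dual, with (P) in place of (I).
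\end{proof}

\begin{theorem}[{\cite[Corollary 3.11]{EHT}}]\label{main}
For an arbitrary ring $R$, the following are equivalent:
\begin{enumerate}
\item[(1)] $R$ is right virtually Gorenstein.
\item[(2)] The classes $\GP$, $\rp\GP$, $\GI$ form a complete hereditary cotorsion triple.
\item[(3)] The pair $\GP\times\GI$ is special balanced.
\item[(4)] The pair $\GP\times\GI$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By \S\ref{gormod}, the class $\W=\rp\GP=\lp\GI$ is thick and $\GP$ satisfies (Z). Proposition~\ref{complete} gives a complete hereditary cotorsion triple $(\A,\W,\B)$, and clearly $\GP\subseteq\A$ and $\GI\subseteq\B$.

Let $A\in\A$, and take an exact sequence $0\to A\to Q\to A'\to0$ with $Q\in\W$ and $A'\in\A$. Then $Q\in\A\cap\W$. An epimorphism from a projective module onto $Q$ has its kernel in $\W$, so it splits, and $Q$ is projective. Repeat this with $A'$, and so on, and splice the result with a projective resolution of $A$. This exhibits $A$ as a cycle of an exact complex of projectives with all cycles in $\A\subseteq\lp\Prj$. Hence $\A=\GP$. Dually, special $\W$-precovers exhibit each module in $\B$ as a cycle of an exact complex of injectives with all cycles in $\B\subseteq\rp\Inj$, so $\B=\GI$.

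The implication $(2)\Rightarrow(3)$ holds by Lemma~\ref{triple-balanced}, $(3)\Rightarrow(4)$ is trivial, and $(4)\Rightarrow(1)$ holds by Lemma~\ref{balanced-equal}.
\end{proof}

\begin{remark}
The same proof gives the analogue for Ding projective and Ding injective modules, that is, the equivalences in \cite[Corollary 3.12]{EHT}. These classes are defined by testing the complexes against flat and fp-injective modules, respectively, and they satisfy (Z), (P) and (I). The class $\W$ then contains all flat and all fp-injective modules, which is what the identification of $\A$ and $\B$ requires.
\end{remark}

\section{Hereditary cotorsion triples and balanced pairs}\label{triples}

Two more observations extend the method to all hereditary cotorsion triples. Recall that a class is \emph{definable} if it is closed under products, direct limits and pure submodules. A module is \emph{strongly countably presented} if it has a resolution by countably generated projective modules. A cotorsion pair is \emph{perfect} if its left class provides covers and its right class provides envelopes. We quote one further fact: a complete cotorsion pair whose left class is closed under direct limits is perfect \cite[Corollary 5.32]{GT}.

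The first observation is that (Z) is automatic. The argument is essentially that of \cite[Lemma 3.1]{CS}.

\begin{lemma}\label{Z}
If $(\A,\W,\B)$ is a hereditary cotorsion triple, then $\A$ satisfies \textup{(Z)}.
\end{lemma}

\begin{proof}
Let $A\in\A$ and $L=R^{(\kappa)}$, where $\kappa=|A|+\aleph_0$. Each $W\in\W$ is the quotient of a free module by a submodule from $\W$. So every map $A\to W$ factors through a free module, and hence through $L$. In particular, the canonical map $A\to L^{\Hom_R(A,L)}$ factors through some $u:A\to L$. Then all maps $A\to L$ factor through $u$, and therefore so do all maps from $A$ to modules in $\W$. Since $\Inj\subseteq\W$, it follows that $u$ is injective, and then that $\Coker u\in\lp\W=\A$. Iterate, and splice with a projective resolution of $A$.
\end{proof}

The second is a version for differential modules of a result of Bazzoni and Herbera \cite[Theorem 2.5]{BH}; see also \cite[Proposition 2.7]{SaSt}.

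\begin{lemma}\label{pure}
Let $T$ be a $W^{(\omega)}$-acyclic differential module with a countable basis. Then $T$ is $N$-acyclic for each pure submodule $N$ of $W$.
\end{lemma}

\begin{proof}
Write $T$ as the union of a chain $0=T_0\subseteq T_1\subseteq\cdots$ of submodules spanned by finite subsets of the basis. We claim that for each $k$ there is $n_k\ge k$ such that every cocycle $T\to W$ vanishing on $T_{n_k}$ has the form $gd$ with $g(T_k)=0$. If not, choose for each $n\geq k$ a counterexample $f_n$ vanishing on $T_n$. The $f_n$ are the components of a cocycle $T\to\bigoplus_{n\ge k}W$, which equals $hd$ for some $h=(h_n):T\to\bigoplus_{n\ge k}W$. As $T_k$ is finitely generated, $h_n(T_k)=0$ for large $n$, a contradiction. Since $T$ is $W$-acyclic, we can take $n_0=0$.

Let $f:T\to N$ be a cocycle. We construct maps $g_k:T\to N$ such that $g_k(T_k)=0$ and the cocycle $u_k=f-\sum_{i<k}g_id$ vanishes on $T_{n_k}$. Given $u_k$, the conditions
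\[
g_k(T_k)=0,\qquad g_kd=u_k\ \text{ on }T_{n_{k+1}}
\]
form a finite system of linear equations, with constants in $N$, for the values of $g_k$ on the basis. The system is solvable in $W$ by the claim, hence in $N$ by purity. The sum $g=\sum_kg_k$ is finite on each element of $T$, and $f=gd$.
\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 3.6]{EHT}}]\label{structure}
Every hereditary cotorsion triple $(\A,\W,\B)$ is complete. Moreover, $\W$ is definable, $(\A,\W)$ is generated by a set of strongly countably presented modules, and $(\W,\B)$ is perfect.
\end{proposition}

\begin{proof}
By Lemma~\ref{Z}, Proposition~\ref{complete} applies with $\F=\A$ and $\G=\B$. So the triple is complete, and $(\A,\W)$ is generated by the modules $dT$ with $T\in\T$, which have the resolutions $\cdots\to T\to T\to dT\to0$. By Lemma~\ref{pure} and Proposition~\ref{complete}(1), $\W$ is closed under pure submodules. A direct limit is the quotient of the direct sum of its terms by a pure submodule, so the thick class $\W$ is also closed under direct limits. Hence $\W$ is definable and $(\W,\B)$ is perfect.
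\end{proof}

\begin{theorem}[{\cite[Theorem 3.10]{EHT}}]\label{general}
For classes $\F$ and $\G$ closed under direct summands, consider the condition
\begin{enumerate}
\item[(C)] $\F$ is closed under kernels of epimorphisms, $\G$ is closed under cokernels of monomorphisms, $\Prj\subseteq\rp\F$, and $\Inj\subseteq\lp\G$.
\end{enumerate}
The following are equivalent:
\begin{enumerate}
\item[(1)] There is a complete hereditary cotorsion triple $(\F,\W,\G)$.
\item[(2)] \textup{(C)} holds and $\F\times\G$ is special balanced.
\item[(3)] \textup{(C)} holds, $\F\times\G$ is balanced, and $\F$ is special precovering.
\item[(4)] \textup{(C)} holds, $\F\times\G$ is balanced, and $\G$ is special preenveloping.
\end{enumerate}
The triple in \textup{(1)} then has all the properties listed in Proposition~\ref{structure}.
\end{theorem}

\begin{proof}
Lemma~\ref{triple-balanced} gives $(1)\Rightarrow(2)$, and (2) trivially implies (3) and (4).

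Assume (3). Special precovers of projective modules split, so $\Prj\subseteq\F$. Balanced coresolutions are therefore exact, so each injective module embeds in a module from $\G$, and $\Inj\subseteq\G$. Under (4), the same inclusions follow dually. In either case, (C) and dimension shifting give (P) and (I). By Lemma~\ref{balanced-equal}, $\W=\rp\F=\lp\G$ is a thick class. It is thus the middle term of a hereditary cotorsion triple $(\A,\W,\B)$ with $\F\subseteq\A$ and $\G\subseteq\B$, which is complete by Proposition~\ref{structure}.

Under (3), special $\F$-precovers of modules in $\A$ split, so $\F=\A$. Let $B\in\B$. A balanced coresolution yields a $\Hom_R(\A,-)$-exact short exact sequence $\xi:0\to B\to G\to L\to0$ with $G\in\G$. A special $\A$-precover $\pi:A\to L$ lifts to $G$, so $\Ext^1_R(\pi,B)$ annihilates the class of $\xi$. But $\Ext^1_R(\pi,B)$ is injective by Lemma~\ref{triple-balanced}, as $\Ker\pi\in\W$. Hence $\xi$ splits, and $\G=\B$. Under (4), the dual argument gives first $\G=\B$ and then $\F=\A$.
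\end{proof}

\end{document}
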